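\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ninv}{\mathrm{ninv}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Birational boundedness via nef divisors]{Birational boundedness of stable families and foliations via nef divisors}
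\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cascini, Liu, Spicer, and Svaldi proved that stable families of maximal variation, and more generally algebraically integrable foliations, are birationally bounded once the dimension is fixed and the adjoint volume is bounded. We give short proofs of both theorems. For stable families we use the tautological class of a Hodge bundle, and no foliations. For foliations we use a bounded complement to replace the normal bundle by a nef b-divisor, which reduces the problem to generalized pairs. Neither proof uses adjunction for foliations or the ACC for interpolated log canonical thresholds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb C$.

\subsection*{Background}
Varieties of general type of given dimension and bounded volume are birationally bounded \cite{HMX13,HMX14}. The argument does not carry over to the canonical divisor of a fibration or a foliation, for which effective birationality fails \cite{Lu25}. On surfaces, this was remedied by mixing that divisor with $K_X$ \cite{PS19,SS23}. Cascini, Liu, Spicer, and Svaldi \cite{CLSS26} treated algebraically integrable foliations in every dimension. The purpose of this paper is to give simpler proofs of their two main boundedness theorems.

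\subsection{Boundedness of stable families}
For stable families and maximal variation we follow \cite{Kol23,KP17}.

\begin{alphthm}[{\cite[Theorem~A]{CLSS26}}]\label{thm: A}
For every positive integer $d$ there is $t\in(0,1)$ such that the following holds for stable families $f\colon X\to T$ of maximal variation with $X$ normal, projective, and of dimension $d$.
\begin{enumerate}
\item The divisor $K_t:=tK_{X/T}+(1-t)K_X$ is big.
\item For each $v>0$, the varieties $X$ with $\vol(K_t)\le v$ are birationally bounded.
\end{enumerate}
\end{alphthm}

\subsection{Boundedness of algebraically integrable foliations}
The terms in the second theorem are recalled in Section~\ref{sec: prelim}.

\begin{alphthm}[{\cite[Theorem~B]{CLSS26}}]\label{thm: B}
Fix a positive integer $d$, a DCC set $\Gamma\subset(0,1)$, and $v>0$. Consider algebraically integrable foliations $\Ff$ on normal projective varieties $X$ of dimension $d$ such that, for some $t\in\Gamma$, the structure $(X,\Ff,t)$ is lc and
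\[
0<\vol\Big(K_X+\frac{t}{1-t}K_{\Ff}\Big)\le v.
\]
The pairs $(X,\Ff)$ form a log birationally bounded family.
\end{alphthm}

\subsection{Relation to earlier work}
The only earlier proof known to us is that of \cite{CLSS26}. It establishes precise adjunction formulae for adjoint foliated structures, together with a converse. It then proves the ACC for interpolated lc thresholds and a relative global ACC by a joint induction, in which the parameter $t$ varies and may tend to $1$. Both theorems are deduced from these results. We bypass them, and we do not reprove them or the applications to Fano foliations.

Several ideas below are borrowed. Deriving a gap from the BAB theorem by a two-ray game is due to M\textsuperscript{c}Kernan--Prokhorov \cite{MP04}, and was applied to foliations in \cite{CLSS26}; see also \cite{BS10} for an iteration of this kind. Passing from a global to a local statement by adjunction follows \cite{HMX14,BZ16}. Birkar's theorem \cite{Bir23} gives effective birationality here as it does in \cite{CLSS26}, and our final degree estimates are modelled on \cite{HMX13,SS23}. Hodge bundles were used in \cite{CPT25} to bound volumes of stable families from below. What we add is the direct proof of Theorem~\ref{thm: A}, the reduction to generalized pairs (Proposition~\ref{prop: nef}), and the gap theorem for such pairs (Theorem~\ref{thm: gap}).

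No result of \cite{CLSS26} is used. Three of our references for quoted results are arXiv preprints that predate it: \cite{CPT25} for Theorem~\ref{thm: A}, and \cite{Cas24,Cas25} for the foliated MMP in Theorem~\ref{thm: B}.

\section{Sketch of the proofs}

For a stable family, the tautological class of $f_*\Oo_X(kK_{X/T})$ gives a nef and big \emph{Cartier} divisor $P$ on a resolution $W$ of $X$. It is bounded above by $kK_{X/T}$, and $k$ depends only on $d$. Theorem~\ref{thm: A} then follows from classical effective birationality for $K_W+cP$.

For Theorem~\ref{thm: B}, the point is to show that a big adjoint divisor stays big after a uniform perturbation. If it does not, the foliated MMP leads to a Mori fiber space, on which we choose a bounded complement $C$. The foliation enters the discrepancies only through the logarithmic vanishing order of a form defining it. On the lc places of $C$, we show that this integer-valued function comes from a nef b-divisor. After this the foliation can be forgotten.

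What remains is a statement about generalized pairs whose nef part is integral at the lc places of $C$. We prove it by induction on the dimension, using ordinary adjunction. A two-ray game either lowers the dimension or adds a component of a special kind to $\lfloor C\rfloor$, and there are at most $d+1$ components. The parameter $t$ is fixed throughout; the DCC set $\Gamma$ is handled at the end by compactness.

\subsection*{Structure of the paper}
Section~\ref{sec: prelim} collects notation and quoted results. Section~\ref{sec: stable} proves Theorem~\ref{thm: A} and is not used later. Section~\ref{sec: gap} proves the gap theorem, Section~\ref{sec: fol} applies it to foliations, and Section~\ref{sec: bdd} proves Theorem~\ref{thm: B}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Basic notation}
We follow \cite{KM98,BCHM10}. Log discrepancies are denoted by $A_{X,\Delta}(E)$, or $A_X(E)$ if $\Delta=0$. For an $\Rr$-Cartier divisor $D$, we write $\overline D$ for the b-divisor formed by its pullbacks, and $\mult_ED$ for the coefficient of $\overline D$ along $E$. We write $D\preceq D'$ if $D'-D$ is pseudo-effective.

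A \emph{nef$/U$ b-divisor} $\Mm$ is $\overline D$ for a nef$/U$ divisor $D$ on some birational model projective over $U$. If $Y$ is a $\Qq$-factorial model projective over $U$, the negativity lemma gives
\begin{equation}\label{eq: neg}
\Mm\le\overline{\Mm_Y}.
\end{equation}

Let $(X,C)$ be lc with $X$ $\Qq$-factorial klt. By \cite[Corollary~1.4.3]{BCHM10} applied to $(X,(1-\delta)C)$ with $0<\delta\ll1$, any finite set of exceptional lc places of $(X,C)$ can be \emph{extracted}: it is the set of exceptional divisors of some projective birational $Y\to X$ with $Y$ $\Qq$-factorial klt. Any such $Y$ is of Fano type over $X$, and also over $U$ if $-(K_X+(1-\delta)C)$ is ample over $U$. On a variety of Fano type every divisor has a terminating MMP \cite[Corollary~1.3.2]{BCHM10}.

If $s_0,\dots,s_r$ are sections of a line bundle $H$ on a smooth variety, then
\begin{equation}\label{eq: jac}
s_0^{r+1}\,d(s_1/s_0)\wedge\dots\wedge d(s_r/s_0)
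\end{equation}
is a regular section of $\Omega^r\otimes H^{r+1}$. In particular, if $|H|$ is birational and the dimension is $r$, then $K+(r+1)H$ has a nonzero section.

\subsection{Adjoint foliated structures}
Let $\Ff$ be a foliation on a normal variety $X$. We use the same letter for its transform on other models. We split a divisor as $B=B^{\inv}+B^{\ninv}$ into its invariant and non-invariant parts. For a prime divisor $E$, put $\iota(E)=1$ if $E$ is invariant and $\iota(E)=0$ otherwise.

An \emph{adjoint foliated structure} $(X,\Ff,\Delta,t)$ has $\Delta\ge0$, $t\in[0,1]$, and an $\Rr$-Cartier canonical divisor $tK_{\Ff}+(1-t)K_X+\Delta$. We omit $\Delta$ if it is zero. If $a(E)$ is the discrepancy of $E$ for this divisor, the \emph{log discrepancy} is $A(E):=a(E)+1-t\iota(E)$. The structure is \emph{lc} if $A\ge0$, and \emph{klt} if $\inf A>0$.

Let $q$ be the corank of $\Ff$, and fix a rational $q$-form $\omega$ defining it. On each model $Y$ put $N_Y:=-\operatorname{div}_Y(\omega)$, so that $K_{\Ff}=K_Y+N_Y$. For a prime divisor $E\subset Y$, let $\nu(E)\in\mathbb Z$ be the order of $\omega$ along $E$ as a section of $\Omega^q_Y(\log E)$. If $x$ is a local equation of $E$ and $\omega_0$ is a local generator proportional to $\omega$, then $E$ is invariant exactly when $x$ divides $dx\wedge\omega_0$. Hence $\nu(E)=\iota(E)-\mult_EN_Y$. For $\Qq$-factorial $X$ this gives
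\begin{equation}\label{eq: disc}
A(E)=A_{X,\Delta}(E)-t\big(\nu(E)+\mult_EN_X\big).
\end{equation}

Given a reduced divisor $B$ on a $\Qq$-factorial $X$, we set
\[
D:=K_{\Ff}+B^{\ninv},\qquad L_t:=(1-t)(K_X+B)+tD,
\]
and write $A_t$ for the log discrepancy of $(X,\Ff,B^{\ninv}+(1-t)B^{\inv},t)$. Both $L_t$ and $A_t$ are affine in $t$. For $s\ge0$, the divisor $(L_t+sK_X)/(1+s)$ is again the canonical divisor of an adjoint foliated structure, with log discrepancy $(A_t+sA_X)/(1+s)$.

\subsection{Bounded families}
As in \cite{CLSS26}, a set of pairs $(X,\Ff)$ of dimension $d$ is \emph{log birationally bounded} if there are birational maps $X\dashrightarrow X'$ to normal projective varieties, and very ample divisors $H$ on $X'$, with the following properties. The induced foliated varieties $(X',\Ff')$ occur as fibers of finitely many flat families of foliated varieties. Moreover $H^d$, $|K_{X'}\cdot H^{d-1}|$, and the $H$-degree of the reduced divisor contracted by $X'\dashrightarrow X$ are bounded.

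\subsection{Quoted results}

\begin{thm}[Birkar]\label{thm: birkar}
Fix $d$ and $\epsilon>0$.
\begin{enumerate}
\item \cite[Theorems~1.1, 1.8]{Bir19} There is $n=n(d)$ such that, if $X\to U$ is a contraction, $X$ is klt of dimension $d$, and $-K_X$ is ample$/U$, then after shrinking $U$ there is an lc pair $(X,C)$ with $n(K_X+C)\sim0$.
\item \cite[Theorem~1.1]{Bir21} The $\epsilon$-lc Fano varieties of dimension $d$ are bounded.
\item \cite[Theorem~1.1]{Bir23} There is $m=m(d,\epsilon)$ such that $|mN|$ is birational whenever $N$ is a nef and big integral divisor on a projective $\epsilon$-lc variety $X$ of dimension $d$ with $K_X\preceq N$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorems~1.5, 7.2]{GKKP11}}]\label{thm: gkkp}
Let $(X,C)$ be an lc pair.
\begin{enumerate}
\item A section of $\Omega^{[p]}_X(\log\lfloor C\rfloor)$ has at most logarithmic poles on any log resolution.
\item If $X$ is projective, a $\Qq$-Cartier rank one reflexive subsheaf of $\Omega^{[p]}_X(\log\lfloor C\rfloor)$ has Iitaka dimension at most $p$.
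\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem~1.3]{CP19}}]\label{thm: cp}
Let $B$ be a reduced snc divisor on a smooth projective variety $W$. If $K_W+B$ is pseudo-effective, then so is the determinant of any torsion-free quotient of $\Omega^1_W(\log B)$.
\end{thm}

\begin{thm}[{\cite[Theorems~2.1.1, 2.1.5]{Cas25}, \cite[Theorems~1.6, 1.10]{Cas24}}]\label{thm: mmp}
Let $K$ be the canonical divisor of a klt algebraically integrable adjoint foliated structure on a smooth projective variety. If $K$ is big (resp.\ not pseudo-effective), some $K$-MMP ends with a minimal model (resp.\ a Mori fiber space). The resulting variety is $\Qq$-factorial klt, and log discrepancies do not decrease.
\end{thm}

\section{Birational boundedness of stable families}\label{sec: stable}

Let $f\colon X\to T$ be a stable family with $X$ normal and $T$ smooth and projective. We use the following facts.
\begin{enumerate}
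\item[(a)] A base change by a generically finite surjection from a smooth variety is again a stable family with normal total space, and $K_{X/T}$ is compatible with it \cite[Chapter~4]{Kol23}.
\item[(b)] If $f$ has maximal variation, then $K_{X/T}$ is nef and big \cite[Proposition~2.15]{PX17}.
\item[(c)] For all $k\ge1$, the sheaf $f_*\Oo_X(kK_{X/T})$ is locally free and nef \cite[Theorem~1.1(1) and Section~3]{CPT25}.
\item[(d)] Let $g\colon W\to T$ be a fibration of smooth projective varieties, and let $L\sim_{\Qq}\Theta\ge0$ with $L$ Cartier and $(W,\Theta)$ klt over the generic point of $T$. Then $g_*\Oo_W(K_{W/T}+L)$ is weakly positive \cite[Theorems~3.3.5, 2.5.2]{PT18}.
\end{enumerate}

\begin{lem}\label{lem: hodge}
There is $k=k(d)$ with the following property. If $f$ as above has maximal variation and $\dim X=d$, then some resolution $\pi\colon W\to X$ carries a nef and big Cartier divisor $P\le k\pi^*K_{X/T}$.
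\end{lem}

\begin{proof}
By \cite[Theorem~1.3]{HMX14} there is $m=m(d)$ such that $|mK_F|$ is birational for each projective lc variety $F$ of dimension at most $d$ with $K_F$ ample. Put $k=(d+2)m+1$ and $\mathcal E=f_*\Oo_X(kK_{X/T})$.

Choose a log resolution $\pi\colon W\to X$ of $(X,K_{X/T})$, with $g=f\circ\pi$, on which the image of $g^*\mathcal E$ in the sheaf of rational functions is an invertible sheaf $\Oo_W(P)$. Then $P\le k\pi^*K_{X/T}$, and $P$ is nef by (c). It remains to show that $P$ is big.

Put $M=(k-1)\pi^*K_{X/T}$. Since $\pi_*(K_{W/T}+\lceil M\rceil)=kK_{X/T}$, we have
\[
\mathcal G:=g_*\Oo_W(K_{W/T}+\lceil M\rceil)\subset\mathcal E.
\]
Now $\lceil M\rceil\ge(d+2)\lfloor m\pi^*K_{X/T}\rfloor$. By \eqref{eq: jac}, $K_{W/T}+\lceil M\rceil$ defines a birational map on a general fiber of $g$. Thus $\mathcal G\ne0$ and $P$ is big over $T$.

Let $H$ be ample on $T$. By (b) and Kodaira's lemma, for $j\gg0$ there is $0\le G\sim_{\Qq}M-\frac1jg^*H$ with $(W,G+\lceil M\rceil-M)$ klt. Take a finite cover of $T$ by a smooth variety on which $H$ becomes divisible by $j$ \cite[Theorem~4.1.10]{Laz04}. Replace $f$ by its base change, and $W$ by a resolution of its base change that leaves the general fiber unchanged. Then $\mathcal E$ and $P$ are replaced by their pullbacks, so it suffices to prove bigness in this new situation.

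There is now an ample Cartier divisor $H'$ on $T$ such that $\lceil M\rceil-g^*H'$ satisfies the hypothesis of (d). So $\mathcal G(-H')$ is weakly positive. The reflexive symmetric powers of $\mathcal G$ lie in the symmetric powers of the vector bundle $\mathcal E$, and the map $g^*\mathcal G\to\Oo_W(P)$ is nonzero. Hence $P-g^*H'$ is pseudo-effective. As $P$ is big over $T$, it is big.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: A}]
There is $c=c(d)$ such that $|K_W+cP|$ is birational for any nef and big Cartier divisor $P$ on a smooth projective variety $W$ of dimension $d$ \cite[Theorem~5.9]{Kol97}. Put $\lambda=ck$ and $t=\lambda/(1+\lambda)$.

Let $T'\to T$ be a projective resolution and apply Lemma~\ref{lem: hodge} to $X\times_TT'\to T'$. The pushforward of $K_W+cP$ to $X$ is at most $K_X+\lambda K_{X/T}=(1+\lambda)K_t$. Therefore $|K_X+\lambda K_{X/T}|$ is birational, which proves (1). Its image has degree at most $(1+\lambda)^d\vol(K_t)$, which proves (2).
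\end{proof}

\section{A gap theorem for generalized pairs}\label{sec: gap}

No foliations appear in this section. Let $n$ be a positive integer and $t>0$. Let $\Lambda\subset[0,\infty)$ be a DCC set that is closed under addition and contains $0$, $1$, and $t$. Recall that the additive monoid generated by a DCC subset of $[0,\infty)$ satisfies the DCC.

\begin{defn}\label{defn: datum}
Let $X\to U$ be a contraction with $\dim X>\dim U$, where $X$ admits a klt boundary. An \emph{$(n,t,\Lambda)$-datum} on $X/U$ consists of:
\begin{enumerate}
\item an lc pair $(X,C)$ with $n(K_X+C)\sim0$, whose set of lc places (including the components of $\lfloor C\rfloor$) we call $\Vv$;
\item a nef$/U$ $\Qq$-b-divisor $\Mm$ with $\mult_E\Mm\in\mathbb Z$ for all $E\in\Vv$;
\item an integral divisor $N\ge\Mm_X$ and a divisor $\Delta$ with coefficients in $\Lambda$, such that $L:=\Delta+tN-C$ is $\Rr$-Cartier.
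\end{enumerate}
An $\Rr$-Cartier divisor $R$ is \emph{admissible} if $\mult_ER\le t\mult_E\Mm$ for all $E\in\Vv$. For $s\ge0$, the datum is \emph{$s$-small} if $L$ is big$/U$ and there is an admissible $R\ge L-sC$ with $-R$ nef$/U$.
\end{defn}

Thus $L\sim_{\Qq}K_X+\Delta+tN$ is the canonical divisor of a generalized pair with nef part $t\Mm$, and $L-sC\sim_{\Rr}L+sK_X$. Admissibility of $L$ means that this pair has non-negative log discrepancies on $\Vv$. The Cartier index of $\Mm$ is not bounded, so the ACC theorems of \cite{BZ16} do not apply. An $s$-small datum is $s'$-small for all $s'\ge s$.

\begin{thm}\label{thm: gap}
Given $d,n,t,\Lambda$, there is $\eta>0$ such that no $(n,t,\Lambda)$-datum with $\dim X-\dim U\le d$ is $\eta$-small.
\end{thm}

We use the following observation several times.

\begin{rem}\label{rem: test}
Let $W$ be a log resolution to which $\Mm$ descends, and let $C_W$ be the crepant boundary. Suppose that $C_W$, $\Mm_W$, and the pullback of $R$ are supported on one snc divisor. The center of any $E\in\Vv$ is a stratum of the coefficient one part $C_W^{=1}$, and it lies on no other component of the snc divisor. So condition (2) and the admissibility of $R$ need only be checked on the components of $C_W^{=1}$.
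\end{rem}

\begin{lem}\label{lem: operations}
Suppose that $X/U$ carries an $s$-small datum.
\begin{enumerate}
\item A small $\Qq$-factorialization of a general fiber carries an $s$-small datum over a point.
\item If $U$ is a point and $X$ is $\Qq$-factorial, then a $K_X$-MMP ends with a Mori fiber space $X'/U'$, and the pushforward datum on $X'/U'$ is $s$-small.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), restrict all divisors to the fiber, use Remark~\ref{rem: test}, and take strict transforms.

For (2), $sC\ge L-R$ is big, so $-K_X$ is big and the Mori fiber space exists. The pair $(X',C')$ is crepant to $(X,C)$, so $\Vv$ is unchanged. The pushforward $L'$ is big. The pushforward $-R'$ is pseudo-effective, hence nef over $U'$. Finally $\overline{R'}\le\overline R$ by \eqref{eq: neg} applied to $-\overline R$, so $R'$ is admissible.
\end{proof}

We prove Theorem~\ref{thm: gap} by induction on $d$. For the rest of the section, assume it in relative dimension less than $d$, for all choices of $n,t,\Lambda$. This is vacuous if $d=1$.

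\subsection{Global to local}

\begin{lem}\label{lem: local}
There is $\eta_1=\eta_1(d,n,t,\Lambda)>0$ such that, for any $(n,t,\Lambda)$-datum on a $\Qq$-factorial projective variety $X$ of dimension $d$, if $L-\eta_1C$ is admissible, then so is $L$.
\end{lem}

\begin{proof}
Put $t'=t/n!$, and let $\Lambda_1$ be the monoid generated by $\Lambda$ and $t'$. Let $\Lambda'$ be the monoid generated by $1$, $t'$, and the numbers
\begin{equation}\label{eq: coeff}
\frac{r-1+\gamma}{r},\qquad r\in\mathbb Z_{>0},\quad \gamma\in\Lambda_1,\quad\text{with $r\le n$ or $\gamma\le1$}.
\end{equation}
Both monoids satisfy the DCC. Choose $\eta_1$ so that $\Lambda_1\cap(1,1+\eta_1]=\emptyset$ and no $(n,t',\Lambda')$-datum of relative dimension less than $d$ is $\eta_1$-small.

Suppose that $L$ is not admissible. For $E\in\Vv$ we have $\mult_EC=A_X(E)>0$. By Remark~\ref{rem: test}, there is a least $s\in(0,\eta_1]$ such that $R:=L-sC$ is admissible, and some $S\in\Vv$ satisfies
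\begin{equation}\label{eq: equality}
\mult_SR=t\mult_S\Mm.
\end{equation}
If $S$ were a divisor on $X$, we would get $1+s=\mult_S\Delta+t\mult_S(N-\Mm_X)\in\Lambda$. So every such $S$ is exceptional.

\medskip
\noindent\textbf{Step 1.} We choose $S$ to be the exceptional divisor of a plt blow-up.

Let $\pi\colon Y\to X$ extract $S$, and denote strict transforms by a tilde. Adding the same principal divisor to $N$ and $\Mm$ affects neither the hypothesis nor the conclusion, so we may assume $\mult_S\Mm=0$. Then
\begin{equation}\label{eq: pullback}
\widetilde N\ge\Mm_Y,\qquad \pi^*R=\widetilde\Delta+t\widetilde N-(1+s)\widetilde C.
\end{equation}
The pair $(Y,S+\widetilde C)$ is crepant to $(X,C)$. Hence $(Y,S)$ is lc, and any of its lc places $E$ lies in $\Vv$ and has $\mult_E\widetilde C=0$. By \eqref{eq: pullback} and \eqref{eq: neg}, $\mult_ER\ge t\mult_E\Mm$. So $E$ also satisfies \eqref{eq: equality}.

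We now use the usual construction of plt blow-ups (cf.\ \cite[Lemma~1]{Xu14}). Take a $\Qq$-factorial dlt modification of $(Y,S)$ and run its log MMP over $X$. As $X$ is $\Qq$-factorial klt, this MMP ends with $X$, and the last step is divisorial. Replace $S$ by the divisor contracted in that step, and normalize again. We may thus assume that $(Y,S)$ is plt and $-S$ is $\pi$-ample.

\medskip
\noindent\textbf{Step 2.} We construct an $(n,t',\Lambda')$-datum on $S$ over the Stein factorization $Z$ of $S\to X$.

Write $(K_Y+S)|_S=K_S+\Theta$, so that $(S,\Theta)$ is klt. For each prime divisor $Q\subset S$ there is $r=r_Q$ such that $\mult_Q\Theta=1-1/r$, and $r$ times any Weil divisor on $Y$ is Cartier at the generic point of $Q$ \cite[16.6]{Kol92}. Put
\begin{gather*}
C'=\Theta+\widetilde C|_S,\qquad \Mm'=n!\,\Mm|_S,\qquad N'=\lfloor n!\,\widetilde N|_S\rfloor,\\
\Delta'=\Theta+\widetilde\Delta|_S+t'\big(n!\,\widetilde N|_S-N'\big),\qquad R'=(\pi^*R)|_S.
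\end{gather*}
Then $(S,C')$ is lc and $n(K_S+C')\sim0$. Moreover
\[
L':=\Delta'+t'N'-C'=(\widetilde\Delta+t\widetilde N-\widetilde C)|_S,\qquad R'=L'-s\widetilde C|_S.
\]

Take $W\to Y$ as in Remark~\ref{rem: test}, and let $S_W$ be the strict transform of $S$. It appears neither in $\Mm_W$ nor in the pullback of $R$. The components of coefficient one in the crepant boundary of $(S,C')$ on $S_W$ are cut out by the other components of $C_W^{=1}$. Hence $\Mm'$ is integral at the lc places of $(S,C')$, and $R'$ is admissible. Also $\Mm'_S\le n!\,\widetilde N|_S$ by \eqref{eq: neg}.

It remains to check that $N'\ge\Mm'_S$ and that $\Delta'$ has coefficients in $\Lambda'$. Along any $Q$, the coefficient of $\Delta'$ is $(r-1+\gamma)/r$ with $\gamma\in\Lambda_1$. If $r\le n$, this has the form \eqref{eq: coeff}, and $n!\,\widetilde N|_S$ is integral along $Q$. So both conditions hold there.

If $r>n$, then $\mult_QC'>1-1/n$. Therefore $\mult_QC'=1$ and $\mult_Q\widetilde C|_S=1/r$. Thus $\mult_Q\Mm'$ is an integer, and so it is at most $\mult_QN'$. Admissibility of $R'$ at $Q$ now gives
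\[
\frac{r-1+\gamma}{r}-1-\frac sr\le t'\mult_Q(\Mm'_S-N')\le0.
\]
This says that $\gamma\le1+s$, so $\gamma\le1$ by the choice of $\eta_1$.

\medskip
\noindent\textbf{Step 3.} We have $\mult_SL=sA_X(S)>0$, so $L'=(\pi^*L-sA_X(S)S)|_S$ is ample over $Z$. The divisor $R'\ge L'-sC'$ is admissible and numerically trivial over $Z$. So the new datum is $s$-small. Since $0<\dim S-\dim Z<d$, this contradicts the choice of $\eta_1$.
\end{proof}

\subsection{Local to global}

\begin{lem}\label{lem: bab}
For each $\epsilon>0$ there is $\beta=\beta(\epsilon,d,\Lambda)>0$ such that no $(n,t,\Lambda)$-datum on a $\Qq$-factorial projective $\epsilon$-lc variety $X$ of dimension $d$ and Picard number one is $\beta$-small.
\end{lem}

\begin{proof}
If the datum is $s$-small, then $X$ is Fano. By Theorem~\ref{thm: birkar}(2), the smooth locus of $X$ contains a complete intersection curve $\ell$ with $C\cdot\ell=-K_X\cdot\ell\in\{1,\dots,c\}$, where $c=c(d,\epsilon)$. The divisor $N\ge\Mm_X$ is pseudo-effective, so $(\Delta+tN)\cdot\ell\in\Lambda$. Thus $L\cdot\ell$ is a positive element of the DCC set $\Lambda-\{1,\dots,c\}$, and it is bounded away from zero. On the other hand $L\cdot\ell\le sC\cdot\ell\le sc$.
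\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: gap}]
Choose $0<\eta_0\le\min\{\eta_1,1/n\}$ such that no $(n,t,\Lambda)$-datum of relative dimension less than $d$ is $\eta_0$-small. By Lemma~\ref{lem: operations}, it suffices to consider data on $\Qq$-factorial projective varieties $X$ of dimension $d$ and Picard number one.

Call a component $P$ of $\lfloor C\rfloor$ \emph{tight} if $\mult_PL=t\mult_P\Mm$. We show by descending induction on $k$ that there is $\sigma_k\in(0,\eta_0]$ such that no datum on such an $X$ with at least $k$ tight components is $\sigma_k$-small. The case $k=0$ is the theorem. The case $k=d+2$ is vacuous, because the coefficients of $C$ sum to at most $d+1$ \cite[18.24]{Kol92}.

Put $\sigma=\sigma_{k+1}$ and $\sigma_k=\min\{\sigma,\beta(\sigma/2,d,\Lambda)\}$. Suppose that a datum with at least $k$ tight components is $\sigma_k$-small. Then $L$ is ample. Since $L-\sigma C\le R$, the divisor $L$ is admissible by Lemma~\ref{lem: local}. By Lemma~\ref{lem: bab}, some prime divisor $E$ over $X$ has $\mu:=A_X(E)<\sigma/2$. It is exceptional, and it lies in $\Vv$ because $A_{X,C}(E)\in\frac1n\mathbb Z$.

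Let $\pi\colon Y\to X$ extract $E$. Keep $\Mm$, and define a datum on $Y$ by
\[
C_Y=\widetilde C+E,\qquad\Delta_Y=\widetilde\Delta+E,\qquad N_Y=\widetilde N+(\mult_E\Mm)E.
\]
Then $E$ is tight, so $Y$ has at least $k+1$ tight components. We have
\[
C_Y=\pi^*C+(1-\mu)E,\qquad L_Y=\pi^*L+aE,\qquad a=t\mult_E\Mm-\mult_EL.
\]
Here $a\ge0$ because $L$ is admissible, and $a\le\mult_EC=\mu$ because $\overline N\ge\Mm$. Hence $L_Y$ is big. As $a\le\sigma(1-\mu)$, we also get $L_Y-\sigma C_Y\le\pi^*(L-\sigma C)\le\pi^*R$. So the datum on $Y$ is $\sigma$-small.

Run a $K_Y$-MMP as in Lemma~\ref{lem: operations}(2), ending with $X'/U'$. By the choice of $\eta_0$, the base $U'$ is a point. So $\rho(X')=1$, and exactly one divisor $P$ is contracted. By the choice of $\sigma_{k+1}$, the divisor $P$ must be tight. As before, the pushforward $L'$ of $L_Y$ is ample and admissible.

We compare $L$ with $L'$. The trace of $\overline L$ on $X'$ is at most $L'$, since $\pi^*L\le L_Y$. So $\overline L\le\overline{L'}$ by \eqref{eq: neg}. The trace of $\overline{L'}$ on $Y$ agrees with $L_Y$ away from $P$, and
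\[
\mult_PL'\le t\mult_P\Mm=\mult_PL_Y.
\]
So its trace on $X$ is at most $L$, and $\overline{L'}\le\overline L$ by \eqref{eq: neg}. The ample divisors $L$ and $L'$ therefore have the same pullback to a common resolution, and $X\dashrightarrow X'$ is an isomorphism. But then $\mu=A_{X'}(E)\ge A_Y(E)=1$, a contradiction.
\end{proof}

\section{From foliations to generalized pairs}\label{sec: fol}

In this section $\Ff$ is any foliation, with $\omega$, $\nu$, and $N_X$ as in Section~\ref{sec: prelim}. For a pair $(X,C)$ put $N_X^\circ:=N_X-\lfloor C\rfloor^{\inv}$. The coefficient of $N_X^\circ$ along a component $E$ of $\lfloor C\rfloor$ is $-\nu(E)$. Multiplication by $\omega$ gives an inclusion
\begin{equation}\label{eq: incl}
\Oo_X(-N_X^\circ)\subset\Omega^{[q]}_X(\log\lfloor C\rfloor).
\end{equation}

\begin{lem}\label{lem: ext}
If $(X,C)$ is $\Qq$-factorial lc, then $\nu(E)+\mult_EN_X^\circ\ge0$ for every $E$ over $X$.
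\end{lem}

\begin{proof}
Work locally and pass to the index one cover of $N_X^\circ$. It is \'etale in codimension one, so the pair stays lc. Both terms get multiplied by the ramification index, because a finite cover is log \'etale at the generic point of a divisor. So we may assume $N_X^\circ=\operatorname{div}(\phi)$. Now apply Theorem~\ref{thm: gkkp}(1) to $\phi\omega$.
\end{proof}

\begin{prop}\label{prop: nef}
Let $X\to U$ be a contraction with $X$ $\Qq$-factorial klt and $-K_X$ ample$/U$. Let $(X,C)$ be lc with $K_X+C\sim_{\Qq}0$. Then there is a nef$/U$ $\Qq$-b-divisor $\Mm$ such that $\Mm_X\le N_X$ and $\mult_E\Mm=-\nu(E)$ for every lc place $E$ of $(X,C)$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We show that $\nu$ is given by a single divisor on the set $\Vv$ of lc places.

Let $W_1$ be a log resolution of $(X,C)$. Let $\mathfrak a$ be the fractional ideal generated by the coefficients of $\omega$ in local frames of $\Omega^q_{W_1}(\log C_{W_1}^{=1})$. For $E\in\Vv$, a local frame of $\Omega^1_{W_1}(\log C_{W_1}^{=1})$ pulls back to a frame of $\Omega^1(\log E)$ at the generic point of $E$, since its determinant vanishes to order $A_{W_1,C_{W_1}^{=1}}(E)=0$. So $\nu(E)$ is the order of $\mathfrak a$ along $E$.

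Choose a higher log resolution $W$ with $\mathfrak a\Oo_W=\Oo_W(-Z)$. We require that $Z$, the exceptional divisors over $X$, and the strict transforms of $C$ and $N_X$ are supported on one snc divisor $\Sigma$. Then $\nu(E)=\mult_EZ$ for all $E\in\Vv$.

\medskip
\noindent\textbf{Step 2.} We construct $\Mm$.

Let $Y\to X$ extract the exceptional components of $C_W^{=1}$, and let $(Y,C_Y)$ be the crepant pair. Then $Y$ is of Fano type over $U$. Run an $N_Y^\circ$-MMP over $U$. Its output $(Y',C_{Y'})$ is crepant to $(X,C)$, hence lc, and $N_Y^\circ$ pushes forward to $N_{Y'}^\circ$.

Suppose that the output is a Mori fiber space, with general fiber $F$ and $C_F=C_{Y'}|_F$. Outside a subset of codimension two in $F$, the bundle $\Omega^1_{Y'}(\log\lfloor C_{Y'}\rfloor)|_F$ is an extension of $\Omega^1_F(\log\lfloor C_F\rfloor)$ by a trivial bundle. So \eqref{eq: incl} gives a nonzero map
\[
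\Oo_F(-N_{Y'}^\circ|_F)\to\Omega_F^{[p]}(\log\lfloor C_F\rfloor)
\]
for some $p\le\dim F$. The source is ample, so $p=\dim F$ by Theorem~\ref{thm: gkkp}(2). Then $K_F+C_F\equiv0$ is big, which is absurd.

Hence $N_{Y'}^\circ$ is nef$/U$, and we put $\Mm=\overline{N_{Y'}^\circ}$. As $\Mm_Y\le N_Y^\circ$, we have $\Mm_X\le N_X$.

\medskip
\noindent\textbf{Step 3.} Let $E\in\Vv$. Lemma~\ref{lem: ext} on $Y'$ gives $\mult_E\Mm\ge-\nu(E)$.

Since $\Mm_Y\le N_Y^\circ$, the divisor $\Mm_W+Z$ has non-positive coefficient along each component of $C_W^{=1}$, and along each prime divisor outside $\Sigma$. No other prime divisor contains the center of $E$. By \eqref{eq: neg}, $\mult_E\Mm\le-\mult_EZ=-\nu(E)$.
\end{proof}

\begin{thm}\label{thm: mfs}
For each $d$ and $t\in(0,1]$ there is $\eta(d,t)>0$ with the following property. Let $X\to U$ be a contraction with $X$ $\Qq$-factorial klt, $\dim X=d>\dim U$, and $\rho(X/U)=1$. Let $\Ff$ be a foliation and $B$ a reduced divisor on $X$. Suppose that, for some $0\le s\le\eta(d,t)$, we have $A_t+sA_X\ge0$ and $-(L_t+sK_X)$ is nef$/U$. Then $-L_t$ is nef$/U$.
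\end{thm}

\begin{proof}
Let $n$ be as in Theorem~\ref{thm: birkar}(1), and let $\Lambda$ be the monoid generated by $1,t,1-t$. Let $\eta(d,t)$ be the number given by Theorem~\ref{thm: gap}.

If the conclusion fails, then $L_t$ and $-K_X$ are ample$/U$. Shrink $U$, take $C$ from Theorem~\ref{thm: birkar}(1), and take $\Mm$ from Proposition~\ref{prop: nef}. With $N=N_X$ and $\Delta=B^{\ninv}+(1-t)B^{\inv}$ we obtain an $(n,t,\Lambda)$-datum with $L\sim_{\Qq}L_t$. For $E\in\Vv$ we have $\mult_EC=A_X(E)$, so \eqref{eq: disc} gives
\[
t\mult_E\Mm-\mult_E(L-sC)=A_t(E)+sA_X(E)\ge0.
\]
The datum is therefore $s$-small, with $R=L-sC$. This contradicts Theorem~\ref{thm: gap}.
\end{proof}

\section{Birational boundedness of foliations}\label{sec: bdd}

\subsection{Toroidal models}
Let $\Ff$ be algebraically integrable on a normal projective variety $X$ of dimension $d$. By \cite[Theorem~1.1]{ADK13}, there are a birational morphism $\pi\colon W\to X$ and a toroidal morphism $h\colon(W,\Sigma)\to(Z,\Sigma_Z)$ inducing $\Ff$. Here both pairs are projective and log smooth, and $\Sigma$ contains the reduced $\pi$-exceptional divisor $B$. We call $(W,B)$ a \emph{toroidal model}. In this section $D$, $L_t$, and $A_t$ refer to $(W,\Ff,B)$.

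\begin{lem}\label{lem: toroidal}
We have $A_t\ge0$ for all $t\in[0,1]$. If some $L_u$ is big, then $D$ is pseudo-effective.
\end{lem}

\begin{proof}
Since $(W,B)$ is lc, it suffices for the first claim to treat $t=1$. The sheaf $h^*\Omega^1_Z(\log\Sigma_Z)$ is a subbundle of $\Omega^1_W(\log\Sigma)$. So locally $\omega=\phi\omega_0$, where $\omega_0$ is a nowhere vanishing logarithmic form and $\operatorname{div}(\phi)=\Sigma^{\inv}-N_W$. The product of $\omega_0$ with some logarithmic form generates $\Oo_W(K_W+\Sigma)$. Hence the logarithmic order of $\omega_0$ along any $E$ is at most $A_{W,\Sigma}(E)$. This gives $\nu(E)+\mult_EN_W\le A_{W,\Sigma^{\ninv}}(E)$, and $A_1\ge0$ by \eqref{eq: disc}.

If $L_u$ is big, then $K_W+B$ is big over $Z$, because it agrees with $L_u$ on a general fiber. Let $G$ be the pullback of a general, sufficiently ample divisor on $Z$. Then $B+G$ is snc and $K_W+B+G$ is big. The quotient of $\Omega^1_W(\log(B+G))$ by the saturation of the conormal sheaf of $\Ff$ has determinant $K_{\Ff}+(B+G)^{\ninv}=D$. Now apply Theorem~\ref{thm: cp}.
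\end{proof}

\subsection{Uniform bigness}

\begin{prop}\label{prop: big}
For each $d$ and $t\in(0,1]$ there are rational numbers $t_0\in(0,t)$ and $b\in(0,1)$ with the following property. If $L_u$ is big on a toroidal model of dimension $d$ for some $u\in[t_0,t]$, then $(1-t_0)(K_W+bB)+t_0D$ is big.
\end{prop}

\begin{proof}
Choose a rational $t_0<t$ close to $t$, and then a small $s_0>0$, such that
\[
s_0\le\eta(d,t_0)\qquad\text{and}\qquad s_1:=\frac{t-t_0+ts_0}{t_0}\le\eta(d,t).
\]
Put $J=L_{t_0}+s_0K_W$. We have the identity
\begin{equation}\label{eq: identity}
J=\frac{t_0}{t}(L_t+s_1K_W)+\Big(1-\frac{t_0}t\Big)B.
\end{equation}
On every $\Qq$-factorial birational contraction $X'$ of $W$ the same identity holds. Likewise $A_{t_0}+s_0A_{X'}\le\frac{t_0}{t}(A_t+s_1A_{X'})$ there, because $B\ge0$.

We claim that $J$ is pseudo-effective. By Lemma~\ref{lem: toroidal}, $J/(1+s_0)$ is the canonical divisor of a klt structure. If the claim fails, Theorem~\ref{thm: mmp} gives a Mori fiber space $X'/U$ on which $-J$ is ample$/U$ and $A_{t_0}+s_0A_{X'}\ge0$. By \eqref{eq: identity}, Theorem~\ref{thm: mfs} applies on $X'$ both to $(t_0,s_0)$ and to $(t,s_1)$. Thus $-L_{t_0}$ and $-L_t$ are nef$/U$, and so is $-L_u$. This is impossible, as the pushforward of $L_u$ is big.

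Put $\theta=(1-t_0)/(1-t_0+s_0)$ and choose a rational $b\in(\theta,1)$. Then
\[
(1-t_0)(K_W+bB)+t_0D=\theta J+(1-t_0)(b-\theta)B+(1-\theta)t_0D.
\]
This is a strictly positive combination of the pseudo-effective divisors $J,B,D$. The big divisor $L_u$ is a real combination of the same three divisors. So the left side is $\succeq\delta L_u$ for small $\delta>0$, and it is big.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: B}}

\begin{prop}\label{prop: bounded}
Fix $d$, $v$, and rational numbers $\lambda>0$ and $b\in(0,1)$. Consider pairs $(X,\Ff)$ of dimension $d$ having a toroidal model on which $K_W+bB+\lambda D$ is big and $L:=K_W+B+\lambda D$ has volume at most $v$. These pairs are log birationally bounded.
\end{prop}

\begin{proof}
Below, ``bounded'' means bounded in terms of $d,v,\lambda,b$. By Lemma~\ref{lem: toroidal}, $D$ is pseudo-effective.

\medskip
\noindent\textbf{Step 1.} We show that $|mL|$ is birational for a bounded $m$.

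Put $L'=K_W+bB+\lambda D$. The divisor $L'/(1+\lambda)$ is the canonical divisor of a structure with log discrepancy
\[
\frac{A_{W,bB}+\lambda A_1}{1+\lambda}\ge\epsilon:=\frac{1-b}{1+\lambda}.
\]
Let $Y$ be the minimal model given by Theorem~\ref{thm: mmp}. By \eqref{eq: disc} and Lemma~\ref{lem: ext} with $C=0$, the log discrepancies of the structure on $Y$ are at most $A_Y$. So $Y$ is $\epsilon$-lc.

Let $p$ be a common denominator of $b$ and $\lambda$. The pushforward $pL'_Y$ is integral, nef, and big, and $K_Y\preceq pL'_Y$. By Theorem~\ref{thm: birkar}(3), $|mL'|$ is birational for a bounded multiple $m$ of $p$. Hence so is $|mL|$.

\medskip
\noindent\textbf{Step 2.} We bound a birational model and its exceptional divisor.

The image of the map given by $|mL|$ has degree at most $m^dv$. So its normalization $X'$ lies in a bounded family, and a bounded multiple $H$ of the hyperplane class is very ample on $X'$. Both $H^d$ and $|K_{X'}\cdot H^{d-1}|$ are bounded.

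Replace $W$ by a higher smooth model with a morphism $g\colon W\to X'$, and $B$ by the new reduced exceptional divisor over $X$. Since $A_0,A_1\ge0$, the divisors $K_W+B$ and $D$ are replaced by their pullbacks plus effective exceptional divisors. So $\vol(L)$ is unchanged and $D$ remains pseudo-effective. Write $H$ also for $g^*H$. After enlarging $m$ by a bounded factor, we have $H\preceq mL$.

As $|H|$ is free and birational and $B$ is reduced, \cite[Lemma~3.2]{HMX13} states that
\[
B\cdot\big((4d+2)H\big)^{d-1}\le2^d\vol\big(K_W+B+(4d+2)H\big).
\]
The right side is bounded because $K_W+B\preceq L$. So $g_*B$ has bounded degree. It contains every divisor contracted by $X'\dashrightarrow X$.

\medskip
\noindent\textbf{Step 3.} We bound the induced foliation $\Ff'$ on $X'$.

Let $r$ be the rank of $\Ff$. Restricting the forms \eqref{eq: jac} to $T_{\Ff}$ gives sections of $K_{\Ff}+(r+1)H$ on $W$. They generate at the generic point of each prime divisor not contracted by $g$, since there $|H|$ is an immersion and $\Ff$ is regular. Let $M$ be the free part of this linear system on a resolution of its base locus. Then
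\[
\big(K_{\Ff'}+(r+1)H\big)\cdot H^{d-1}=M\cdot H^{d-1}\le(M+H)^d\le\vol\big(K_{\Ff}+(r+2)H\big).
\]
By \eqref{eq: jac} again, $-K_W\preceq(d+1)H$. Hence
\[
\lambda K_{\Ff}\preceq\lambda D\preceq L-K_W\preceq\big(1+(d+1)m\big)L,
\]
and the volume above is bounded.

So the torsion-free quotient $T_{X'}/T_{\Ff'}$, of degree $(K_{\Ff'}-K_{X'})\cdot H^{d-1}$, has degree bounded from above. By Grothendieck's lemma \cite[Lemme~2.5]{Gro61}, torsion-free quotients of a bounded family of sheaves with degree bounded from above form a bounded family. Being closed under the Lie bracket is a constructible condition on the kernel. After stratifying finitely many relative Quot schemes, we obtain finitely many flat families of foliated varieties containing all the $(X',\Ff')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: B}]
The closure $\overline\Gamma$ is a compact DCC subset of $(0,1]$. For $t\in\overline\Gamma$, take $t_0=t_0(t)$ and $b=b(t)$ from Proposition~\ref{prop: big}. By the DCC, $(t_0,t]\cap\overline\Gamma$ is open in $\overline\Gamma$. So finitely many such intervals cover $\Gamma$, and we may assume $\Gamma\subset(t_0,t]$ for one of them.

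Let $(X,\Ff,u)$ be as in the theorem, with $u\in\Gamma$, and take a toroidal model. Since $(X,\Ff,u)$ is lc, $L_u$ is the sum of $\pi^*(uK_{\Ff}+(1-u)K_X)$ and an effective exceptional divisor. Hence $K_W+B+\frac u{1-u}D$ is big, of volume at most $v$.

Put $\lambda=t_0/(1-t_0)$. By Proposition~\ref{prop: big}, $K_W+bB+\lambda D$ is big. As $D$ is pseudo-effective and $\lambda<u/(1-u)$, we have $\vol(K_W+B+\lambda D)\le v$. Now apply Proposition~\ref{prop: bounded}.
\end{proof}

\section{Further discussions}

\begin{rem}[A second proof of Theorem~\ref{thm: A}]
Theorem~\ref{thm: A} also follows from Section~\ref{sec: bdd}, without \cite{CPT25}. Take a toroidal model $h\colon W\to Z$ of $f$, with $Z\to T$ birational. Then
\[
D=K_W+B^{\ninv}+\Sigma^{\inv}-h^*(K_Z+\Sigma_Z).
\]
By local stability, $X\times_TZ$ with the preimage of $\Sigma_Z$ is an lc pair \cite[Chapter~4]{Kol23}. So $D-\pi^*K_{X/T}$ is effective and $\pi$-exceptional. Thus $D=L_1$ is big, and $\pi_*L_u=K_u$ for all $u$. Proposition~\ref{prop: big} with $t=1$ shows that $K_{t_0}$ is big. Since $\vol(L_{t_0})\le\vol(K_{t_0})$, Proposition~\ref{prop: bounded} gives the boundedness.
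\end{rem}

\begin{rem}[The role of algebraic integrability]
Theorem~\ref{thm: mfs} holds for all foliations. Algebraic integrability enters only through toroidal models and Theorem~\ref{thm: mmp}.
\end{rem}

\end{document}
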